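\documentclass[aps,pra,twocolumn]{revtex4-2}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Roton pairs with arbitrarily high angular momentum from two optical centrifuges}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show theoretically that the angular momentum given by light to a roton pair in superfluid helium is not limited to the $2\hbar$ reported so far. The scheme combines a fast optical centrifuge, tuned below the two-roton threshold, with a slow one. We solve it within the standard model of interacting pairs, to all orders in the slow field. A weak slow field selects the state $\ell=m=2N$ for any chosen $N$, with a fidelity approaching unity. At fixed intensity, slowing its rotation makes the angular momentum of every pair arbitrarily large, while the spectrally averaged production rate tends to a nonzero limit. We also bound the angular momentum that a pulse of any shape can deliver at a given fluence, and show that the bound is asymptotically attained. The method would give optical access to pair states that are dark in ordinary Raman scattering.
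\end{abstract}
\maketitle

Much of what is known about strongly interacting Bose liquids comes from the elementary excitations of superfluid $^4$He. Among them are Landau's rotons \cite{Landau}, which occupy a minimum of the dispersion curve at energy $\Delta\approx8.6$~K and wave number $k_0\approx1.92$~\AA$^{-1}$. A photon carries too little momentum to create one roton, so Raman scattering creates two, with opposite momenta \cite{Halley,Greytak}. The dipole--induced-dipole mechanism leaves such a pair in a $d$ wave \cite{Stephen}. Theories of the roton-roton interaction also contain higher partial waves \cite{Iwamoto,Zawadowski,Pitaevskii,Bedell}, which this mechanism does not excite directly.

Ultrafast lasers have made it possible to follow roton pairs in time \cite{Milner1}. Using an optical centrifuge \cite{Karczmarek}, a pulse whose linear polarization rotates, Milner and Milner oriented the angular momentum of the pairs and chose its projection, $m=2$ or $m=-2$ \cite{Milner2}. They observed a single Raman line and suggested that, unlike in molecules, the excitation ends after one step. More recently, Melnikovsky described the response of free rotons to a linearly polarized pulse as $d$-wave squeezing \cite{Melnikovsky26}. He had earlier noted the possibility of higher-order parametric resonances \cite{Melnikovsky12}. Voith \textit{et al.} applied two-pulse control and extracted binding energies for $\ell=0$ and $\ell=2$ \cite{Voith}. To our knowledge, no way of orienting more than two units of angular momentum per pair has been reported.

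Here we show how to reach any even value. The $d$-wave rule governs the creation of a pair, but the same optical coupling also exerts a torque on a pair that already exists. If the creating field is tuned below threshold, the two rotons can separate only by taking the missing energy from a second rotating field, and angular momentum comes with that energy. This link between energy and angular momentum is familiar from ionization by circularly polarized light \cite{Bucksbaum}, and absorption below a driven band edge is known as the dynamical Franz-Keldysh effect \cite{Jauho}. We turn these ideas into an exact solution for interacting rotons. All results below are derived within the model stated next, and no measurements are reported.

Consider two centrifuges of constant rotation frequency \cite{cfCFG}, propagating along $z$ and turning in the same sense. Their polarizations rotate at angular frequencies $\omega_f/2$ and $\omega/2$, with $\omega_f$ near $2\Delta$ and $0<\omega\ll\Delta$. Their carrier frequencies are far enough apart for the beat between them to be ignored. We set $\hbar=k_B=1$. The anisotropic coupling of rotons to the field $\boldsymbol{\mathcal E}$ is \cite{Stephen,Melnikovsky26}
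\begin{align}
H_{\rm L}=-\frac{\beta}{2}\sum_{\mathbf k}\,&\overline{(\boldsymbol{\mathcal E}\cdot\hat{\mathbf k})^2-\mathcal E^2/3}\nonumber\\
&\times\Big[\hat c^\dagger_{\mathbf k}\hat c_{\mathbf k}+\tfrac12\big(\hat c^\dagger_{\mathbf k}\hat c^\dagger_{-\mathbf k}+{\rm h.c.}\big)\Big],
\label{eq:HL}
\end{align}
where $\beta\neq0$ is the polarizability anisotropy of a roton and the bar is an average over the optical cycle. At constant intensity, an isotropic polarizability only shifts $\Delta$.

A pair with momenta $\pm(k_0+q)\mathbf n$ has energy $2\Delta+q^2/\mu$, where $\mu$ is the roton mass. Its wave function $\psi(x,\mathbf n)$ is even in the direction $\mathbf n=(\theta,\phi)$ and depends on one radial coordinate $x$, conjugate to $q/\sqrt\mu$. Following Refs.~\cite{Iwamoto,Zawadowski}, we describe the interaction by one $q$-independent constant in each partial wave. We work at zero temperature and to first order in the fast intensity, so that the pairs are dilute. Pair creation by the slow field is far from resonance and is dropped. With energies measured from $2\Delta$,
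\begin{align}
i\partial_t\psi&=\big[-\partial_x^2+2\gamma\,\delta(x)+V\big]\psi+sS\,\delta(x)\,e^{-iE_1t},\label{eq:model}\\
V&=-u\big[(\mathbf e\cdot\mathbf n)^2-\tfrac13\big].\nonumber
\end{align}
Here $E_1=\omega_f-2\Delta$, the amplitude $s$ is proportional to the fast intensity, and $S=\sin^2\theta\,e^{2i\phi}\propto Y_{22}$. The slow field has polarization $\mathbf e=(\cos\frac{\omega t}{2},\sin\frac{\omega t}{2},0)$ and Stark energy $u=\beta\overline{\mathcal E^2}$. The model requires $|u|,|E_1|\ll\Delta$, but the ratio $u/\omega$ is unrestricted.

The operator $\gamma$ multiplies the partial wave $\ell$ by a real number $\gamma_\ell$. A negative $\gamma_\ell$ gives a bound pair at energy $-\gamma_\ell^2$, with $\gamma_2^2\approx0.29$~K \cite{Voith}. We allow arbitrary $\gamma_\ell$ up to an arbitrary order $\ell_0\geq2$, and set the rest to zero. Let $\mathcal K$ be the finite-dimensional space of spherical harmonics with even $\ell\leq\ell_0$ and even $m$. Scalar products of angular functions are averages over the sphere.

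The transformation $\psi=e^{-i\omega t(L_z-2)/2}\chi$ leaves the source unchanged and replaces $V$ with the static operator
\begin{equation}
\Theta=V_0-\tfrac{\omega}{2}(L_z-2),\qquad V_0=-u\big(n_x^2-\tfrac13\big).
\end{equation}
Since $n_x^2=\frac12\sin^2\theta\,(1+\cos2\phi)$, direct substitution shows that its eigenfunctions at each $\theta$ are the Wannier-Stark states \cite{Wannier}
\begin{equation}
e^{2ij\phi-iy\sin2\phi},\qquad y=\frac{u\sin^2\theta}{2\omega},
\label{eq:WS}
\end{equation}
with integer $j$. In channel $j$, the energy $E_1-\Theta$ left for radial motion equals
\begin{equation}
\varepsilon_j=E_j+\tfrac u2\big(\sin^2\theta-\tfrac23\big),\quad E_j=E_1+(j-1)\omega.
\label{eq:eps}
\end{equation}
The channel is open when $\varepsilon_j>0$.

Define $\kappa(\varepsilon)=\sqrt{-\varepsilon}$ for $\varepsilon<0$ and $\kappa(\varepsilon)=-i\sqrt\varepsilon$ for $\varepsilon>0$, and let $K=\kappa(E_1-\Theta)$. The stationary equation is $(E_1+\partial_x^2-\Theta)\chi=\sigma\delta(x)$, where $\sigma=sS+2\gamma\chi(0)$ lies in $\mathcal K$. Its outgoing solution is $\chi=-\frac12K^{-1}e^{-K|x|}\sigma$. Setting $x=0$ gives the finite linear system
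\begin{equation}
(1+\gamma G)\,\sigma=sS,
\label{eq:system}
\end{equation}
where $G$ is the matrix of $K^{-1}$ on $\mathcal K$. Write $\sigma=\sum_p\sigma_p(\theta)e^{2ip\phi}$. Its components along the states (\ref{eq:WS}) are
\begin{equation}
a_j(\theta)=\sum_p\sigma_p(\theta)\,J_{j-p}(y),
\label{eq:aj}
\end{equation}
and the outgoing flux in channel $j$, summed over both signs of $x$, is
\begin{equation}
W_j=\frac12\int_{\varepsilon_j>0}\frac{|a_j(\theta)|^2}{\sqrt{\varepsilon_j}}\,d\cos\theta .
\label{eq:Wj}
\end{equation}
The total production rate is $W=\sum_jW_j={\rm Im}\langle\sigma|G|\sigma\rangle$. The matrix $G$ is finite and continuous in $E_1$, except at the isolated tunings $E_j=-u/6$ where some $\varepsilon_j$ has a double zero. We exclude these tunings.

For $u\neq0$, Eq.~(\ref{eq:system}) has a unique solution and $W>0$. To prove this, we use an analyticity argument of the kind employed for driven model atoms \cite{Costin}. Suppose that $\sigma\in\mathcal K$ carries no flux. For all sufficiently large $j$, the channel is open at every $\theta$, so $a_j=0$. With $\zeta=e^{2i\phi}$, however,
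\begin{equation}
\sum_ja_j\zeta^j=e^{y(\zeta-1/\zeta)/2}\sum_p\sigma_p\zeta^p .
\end{equation}
For $y\neq0$, the right side has an essential singularity at $\zeta=\infty$ unless the finite sum vanishes. The left side has only finitely many positive powers. Hence $\sigma=0$.

Now a solution of $\sigma=-\gamma G\sigma$ makes $\langle\sigma|G|\sigma\rangle=-\langle G\sigma|\gamma|G\sigma\rangle$ real. It carries no flux and therefore vanishes, so $1+\gamma G$ is invertible. For $s\neq0$ we then have $\sigma\neq0$ and $W>0$. The same argument excludes bound states with even $m$ in the rotating frame, at any energy, because a normalizable state has no amplitude in open channels.

The channel index becomes the angular momentum once the light is gone. After the rotons have separated, the contact term no longer acts, and $V$ only multiplies $\psi$ by a phase. In the laboratory frame, channel $j$ depends on $\phi$ through $e^{2ij\phi-iy\sin(2\phi-\omega t)}$. Starting at $t_0$, let the slow intensity fall linearly to zero over one period $2\pi/\omega$, with envelope $g(t)$. Integration by parts gives the $\phi$-dependent phase acquired during the ramp:
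\begin{equation}
\omega y\int g(t)\cos(2\phi-\omega t)\,dt=y\sin(2\phi-\omega t_0).
\end{equation}
This cancels the existing modulation and leaves exactly $m=2j$. Since only open channels are populated, Eq.~(\ref{eq:eps}) shows that \emph{every emitted pair has}
\begin{equation}
m>2+\frac{2\,(2\Delta-\omega_f-u_*)}{\omega},
\label{eq:floor}
\end{equation}
where $u_*=u/6$ for $u>0$ and $u_*=|u|/3$ for $u<0$. This holds for all values of $u/\omega$ and of the interaction constants. Reversing both centrifuges reverses $m$.

A weak slow field selects a single state. Choose an integer $N\geq2$ and tune the fast centrifuge into the window
\begin{equation}
2\Delta-(N-1)\omega<\omega_f<2\Delta-(N-2)\omega ,
\label{eq:window}
\end{equation}
so that $E_{N-1}<0<E_N$. \emph{For all but finitely many $\omega_f$ in this window, the pairs emerge in the angular state $Y_{2N,2N}$ with fidelity $1-O(u^2)$ as $u\to0$.} Their rate is, to leading order,
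\begin{equation}
W_N=\frac{(4N)!!}{(4N+1)!!}\,\frac{|b_N|^2}{\sqrt{E_N}}\Big(\frac{u}{4\omega}\Big)^{2N-2}.
\label{eq:WN}
\end{equation}
With $\kappa_j=\kappa(E_j)$, the coefficients $b_1,b_2,\dots$ follow successively from
\begin{equation}
\sum_{j=1}^{r}\frac{(-1)^{r-j}}{(r-j)!}\Big(1+\frac{\gamma_{2r}}{\kappa_j}\Big)b_j=s\,\delta_{r1}.
\label{eq:rec}
\end{equation}

To derive this, note that at $u=0$ the matrix $1+\gamma G$ is diagonal, with entries $1+\gamma_\ell/\kappa_{m/2}$. We exclude the finitely many tunings at which one of them vanishes. The $r$th azimuthal component of $K^{-1}\sigma$ is $\sum_ja_jJ_{j-r}(y)/\kappa(\varepsilon_j)$. As $J_n(y)=O(u^{|n|})$, the elements of $G$ between components $p$ and $r$ are $O(u^{|r-p|})$. The Neumann series for Eq.~(\ref{eq:system}) then gives $\sigma_p=O(u^{|p-1|})$, and so $a_j=O(u^{|j-1|})$.

At order $u^{r-1}$, the $r$th component of Eq.~(\ref{eq:system}) therefore involves only $1\leq p\leq j\leq r$. In these terms we may replace $\kappa(\varepsilon_j)$ with $\kappa_j$ and use
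\begin{equation}
J_n(y)=(-1)^nJ_{-n}(y)\simeq\frac{1}{n!}\Big(\frac{u\sin^2\theta}{4\omega}\Big)^n,\quad n\geq0.
\end{equation}
Each unit increase of the index thus supplies a factor $S$. The function $S^r$ is proportional to $Y_{2r,2r}$, on which $\gamma$ acts as the number $\gamma_{2r}$. By induction on $r$, the leading terms of $\sigma_re^{2ir\phi}$ and $a_re^{2ir\phi}$ are both multiples of $S^r$. Write the second as $b_r(u/4\omega)^{r-1}S^r$ and use $\sigma_r=\sum_ja_jJ_{j-r}(y)$. The $r$th component of Eq.~(\ref{eq:system}) then becomes Eq.~(\ref{eq:rec}), and averaging $\sin^{4N}\theta$ in Eq.~(\ref{eq:Wj}) gives Eq.~(\ref{eq:WN}).

It remains to check that $b_N\neq0$. It is an algebraic function of $E_1$. When continued to $E_1\to i\infty$, all $1/\kappa_j$ vanish and Eq.~(\ref{eq:rec}) gives $b_N\to s/(N-1)!$. Hence $b_N$ has only finitely many zeros. Away from them, channels $j<N$ are closed, channels $j>N$ have relative weight $O(u^2)$, and the amplitude in channel $N$ has a relative correction $O(u)$. This proves the stated fidelity.

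If the slow field stays on for a further time $\tau$, its axially symmetric part adds the phase $\frac12u\tau\sin^2\theta$. This leaves $m$ unchanged and alters $\ell$ with probability $O(u^2\tau^2)$. A third beam, polarized along $z$ and of half the slow intensity, would cancel that phase.

For the first new state, $\ell=m=4$, the rate is
\begin{equation}
W_2=\frac{8|s|^2}{315}\,\frac{u^2}{\omega^2}\Big(\frac{\kappa_1+\gamma_4}{\kappa_1+\gamma_2}\Big)^2\frac{\sqrt{E_2}}{E_2+\gamma_4^2}.
\label{eq:W2}
\end{equation}
The known $d$-wave bound state enhances it through the denominator $\kappa_1+\gamma_2$. The line shape depends on $\gamma_4$, which could therefore be measured.

The rate (\ref{eq:WN}) falls steeply with $N$, but this penalty disappears when $u\gg\omega$. Take $u>0$. The case $u<0$ is reduced to this one by adding a beam of equal intensity polarized along $z$, because $(\mathbf e\cdot\mathbf n)^2+n_z^2=1-(\mathbf e'\cdot\mathbf n)^2$ with $\mathbf e'=\hat{\mathbf z}\times\mathbf e$. Tune the fast centrifuge slightly above the bottom of the Stark well,
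\begin{equation}
E_1=-\tfrac23u+\eta,\qquad 0<\eta<u/2,
\end{equation}
and let $\omega\to0$ at fixed $u$. \emph{For any $\alpha>0$, all pairs except a fraction exponentially small in $u/\omega$ have}
\begin{equation}
\frac{u-2\eta}{\omega}<m\leq(1+\alpha)\frac{u}{\omega}.
\label{eq:slow}
\end{equation}
\emph{The total rate, averaged over any continuous distribution of $\eta$ with compact support in $(0,u/2)$, tends to a positive limit.} For small $\eta/u$, the angular momentum thus grows as $u/\omega$ with a small relative spread. Physically, a pair is born along the polarization, which then turns away from it. The torque $u\sin\omega t$ makes its angular momentum oscillate about $u/\omega$, and the ramp retains that mean.

The lower limit in Eq.~(\ref{eq:slow}) follows from Eq.~(\ref{eq:floor}). For the upper limit, shifting the contour in Bessel's integral gives $|J_n(y)|\leq e^{y\sinh\lambda-n\lambda}$ for $y,\lambda\geq0$. Choose $\lambda$ with $\sinh\lambda<(1+\alpha)\lambda$ and use $y\leq u/2\omega$. For every $j$, the integral of $\varepsilon_j^{-1/2}$ over the open range of $\cos\theta$ is at most $\pi\sqrt{2/u}$. Since $\mathcal K$ is finite-dimensional, Eqs.~(\ref{eq:aj}) and (\ref{eq:Wj}) yield
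\begin{equation}
\sum_{2j>(1+\alpha)u/\omega}W_j\leq C_1\|\sigma\|^2e^{-C_2u/\omega},
\label{eq:tail}
\end{equation}
with positive constants independent of $\omega$.

We compare this with the total rate. Let $h(\varepsilon)$ be continuous, positive and smaller than $\varepsilon^{-1/2}$ on $(0,\eta)$, and zero elsewhere. Then $W\geq\langle\sigma|h(E_1-\Theta)|\sigma\rangle$. As $\omega\to0$, $\Theta$ tends to $V_0$ on smooth functions, which form a common core. Every bounded continuous function of $\Theta$ therefore converges strongly to the same function of $V_0$ \cite{ReedSimon}, and so do its matrices on $\mathcal K$. The function $h(E_1-V_0)$ is positive on an open subset of the sphere, where a nonzero element of $\mathcal K$ cannot vanish identically. Its matrix is thus positive definite, and $W\geq C_3\|\sigma\|^2$ for small $\omega$, with $C_3>0$. Together with Eq.~(\ref{eq:tail}), this proves Eq.~(\ref{eq:slow}).

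For the rate itself, consider
\begin{equation}
F(E_1)=\langle sS|G(1+\gamma G)^{-1}|sS\rangle .
\end{equation}
It equals $-2$ times the resolvent of the rotating-frame Hamiltonian, evaluated in the source. It is therefore analytic with positive imaginary part for ${\rm Im}\,E_1>0$, and Eq.~(\ref{eq:system}) gives ${\rm Im}\,F=W$ on the real axis. For $\omega>0$ its spectral measure is $W\,dE_1/\pi$, since there are no bound states and the boundary values are continuous away from isolated points.

For ${\rm Im}\,E_1>0$, the matrix $G$ is that of a bounded continuous function of $\Theta$, so $F$ converges to its value at $\omega=0$. Pointwise convergence of such functions implies convergence of their spectral measures against continuous weights of compact support. At $\omega=0$ the open channels are the directions with
\begin{equation}
1-n_x^2<\eta/u .
\label{eq:cap}
\end{equation}
No nonzero $\sigma\in\mathcal K$ vanishes on this set. As before, Eq.~(\ref{eq:system}) is then uniquely solvable and has a positive rate, continuous in $\eta$. This rate supplies the claimed limit.

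A slower rotation needs a longer pulse, which raises the question of the smallest possible cost. Allow any polarization, propagation direction and pulse shape, and measure the fluence by
\begin{equation}
P=|\beta|\int\overline{\mathcal E^2}\,dt=\int|u|\,dt .
\end{equation}
\emph{For any rotationally invariant interaction, a pair that starts with $m\leq2$ obeys}
\begin{equation}
{\rm Prob}(m\geq2+\nu)\leq\exp\Big[\sqrt{\nu^2-P^2}-\nu\,{\rm arccosh}\frac{\nu}{P}\Big]
\label{eq:cone}
\end{equation}
\emph{whenever $\nu>P$.} In particular, exceeding $(1+\alpha)P$ is exponentially unlikely at large $P$.

The proof uses the exponential weights of Combes and Thomas \cite{Combes}. For $\lambda>0$, let $\psi_\lambda=e^{\lambda(L_z-2)}\psi$, whose initial norm is at most one. The weight commutes with the field-free Hamiltonian and replaces $\phi$ with $\phi-i\lambda$ in $V$. This replacement is valid term by term in the Dyson series, which converges because the transformed $V$ is bounded.

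For linear polarization, write $\mathbf e\cdot\mathbf n=A+B\cos\phi'$, with $B\geq0$ and $|A|+B\leq1$, where $\phi'$ is measured from the azimuth of $\mathbf e$. After the complex shift,
\begin{align}
|{\rm Im}(\mathbf e\cdot\mathbf n)^2|&\leq\big(|A|+B|\cos\phi'|\big)\,B|\sin\phi'|\,\sinh2\lambda\nonumber\\
&\leq\tfrac12\sinh2\lambda .
\end{align}
The last step holds because the squares of $|A|+B|\cos\phi'|$ and $B\sin\phi'$ sum to at most $(|A|+B)^2$. A general tensor $\overline{\mathcal E_i\mathcal E_k}$ is a positive combination of linear polarizations, so $|{\rm Im}\,V|\leq\frac12|u|\sinh2\lambda$ in all cases. It follows that $\|\psi_\lambda\|^2\leq e^{P\sinh2\lambda}$. The probability in Eq.~(\ref{eq:cone}) is at most $e^{-2\lambda\nu}\|\psi_\lambda\|^2$, and the choice $\cosh2\lambda=\nu/P$ completes the proof.

If a smooth, finite source pulse overlaps the field, Duhamel's formula gives the same bound on the yield, up to a prefactor and a shift of $\nu$ by two. To apply it, one first subtracts the field-free response at a fixed complex energy, multiplied by the source envelope. The remaining source is square-integrable and has $m\leq4$. The weak-field states are consistent with this bound, because they pay for their purity with a small yield.

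\emph{The limit of one unit of angular momentum per unit of $P$ is asymptotically attained.} Fix $0<\alpha<1$, hold the slow polarization along $\hat{\mathbf x}$, and confine the spectrum of the fast pulse to $0<\eta<\alpha u/2$. By Eq.~(\ref{eq:cap}), pairs are emitted at a nonzero rate and all have $n_x^2-n_y^2>1-\alpha$. Truncating this stage to a finite duration introduces an arbitrarily small error, at a fixed cost $P_0$.

Once the rotons have separated, apply a pulse of fluence $P$ polarized along $(\hat{\mathbf x}\pm\hat{\mathbf y})/\sqrt2$, taking the sign of $\beta$. A tilted second pulse is also used to set molecules in unidirectional rotation \cite{Fleischer,Kitano}. Unlike a molecular axis, however, $\mathbf n$ does not move, so the torque persists for the whole pulse. Light does not act on the radial coordinate and cannot bring the rotons back together. The pulse therefore multiplies $\psi$ by a phase, which transforms
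\begin{equation}
L_z\to L_z+P\,(n_x^2-n_y^2).
\end{equation}
As $P\to\infty$, the distribution of $m/(P+P_0)$ converges to that of $n_x^2-n_y^2$. Hence $m>(1-\alpha)(P+P_0)$ with probability arbitrarily close to one, and the number of pairs is independent of $P$. Since $\alpha$ is arbitrary, the threshold $\nu=P$ in Eq.~(\ref{eq:cone}) cannot be lowered by any constant factor.

The intensities required depend on $\beta$, which is poorly known. The long-wavelength estimate $|\beta|\sim4.5\times10^{-26}$~cm$^3$ \cite{Melnikovsky12,Melnikovsky26} gives $|u|\approx1.4$~K at $10^{12}$~W/cm$^2$, and $P=1$ at about 6~J/cm$^2$. Removing the dipole field inside a hard core of radius $R=2.5$~\AA{} multiplies this coupling by $3j_1(k_0R)/(k_0R)\approx-0.04$. The two figures then become 0.05~K and 150~J/cm$^2$. Both estimates are rough, and they differ in sign, which is why we have treated both signs.

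As an illustration, take $|u|=0.05$~K, $E_1=-0.5$~K, $\omega=0.6$~K (12.5~GHz) and $\gamma_4=\gamma_6=0$. Equation~(\ref{eq:W2}) gives about 2\% of the largest rate, $4|s|^2/(15|\gamma_2|)$, at which the fast centrifuge alone makes unbound $d$-wave pairs. By Eq.~(\ref{eq:WN}), the fraction with $m=6$ is about $3\times10^{-5}$. The pulses must be much longer than $1/E_2\approx80$~ps.

Thermal collisions lie outside the model. Their effect can be estimated by replacing $E_1$ with $E_1+i\Gamma$, which adds a $d$-wave background $4|s|^2\Gamma/[15\kappa_1(\kappa_1+\gamma_2)^2]$. In our example it is negligible for $\Gamma\ll7\times10^{-4}$~K. Since broadening by thermal rotons falls as $e^{-\Delta/T}$, this points to temperatures near 0.5~K. We have not assessed the decay of pairs into phonons, or optical breakdown by such long pulses.

The two-roton line in coherent Raman scattering comes from annihilating a pair, so it sees only the $d$-wave component. The single line of Ref.~\cite{Milner2} is therefore compatible with our results. The higher states would instead appear in the stimulated Raman loss of the fast centrifuge, which is proportional to $W$. Their signature is a series of absorption edges at $\omega_f=2\Delta-(N-1)\omega$, with strengths that scale as the power $2N-2$ of the slow intensity.

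In summary, we have shown within the interacting pair model that optical control of roton pairs extends from $m=\pm2$ to arbitrarily high angular momentum. Two centrifuges select any state $\ell=m=2N$ at weak field. At fixed intensity and slow rotation, they produce pairs with $m$ close to $u/\omega$ at an averaged rate that stays nonzero. No pulse shape delivers more than one unit of angular momentum per unit of $P$ with appreciable probability, and a two-stage sequence approaches this limit.

Observing the first of these edges would test the scheme and give access to $\beta$ and to the interaction of rotons in the $\ell=4$ channel. Each further edge involves one more constant $\gamma_{2N}$, so the series offers a way to measure the roton-roton interaction one partial wave at a time.

\begin{thebibliography}{99}
\bibitem{Landau} L. D. Landau, J. Phys. USSR \textbf{5}, 71 (1941); \textbf{11}, 91 (1947).
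\bibitem{Halley} J. W. Halley, Phys. Rev. \textbf{181}, 338 (1969).
\bibitem{Greytak} T. J. Greytak and J. Yan, Phys. Rev. Lett. \textbf{22}, 987 (1969).
\bibitem{Stephen} M. J. Stephen, Phys. Rev. \textbf{187}, 279 (1969).
\bibitem{Iwamoto} F. Iwamoto, Prog. Theor. Phys. \textbf{44}, 1135 (1970).
\bibitem{Zawadowski} A. Zawadowski, J. Ruvalds, and J. Solana, Phys. Rev. A \textbf{5}, 399 (1972).
\bibitem{Pitaevskii} L. P. Pitaevskii and I. A. Fomin, Sov. Phys. JETP \textbf{38}, 1257 (1974).
\bibitem{Bedell} K. Bedell, D. Pines, and A. Zawadowski, Phys. Rev. B \textbf{29}, 102 (1984).
\bibitem{Milner1} A. A. Milner, P. C. E. Stamp, and V. Milner, Proc. Natl. Acad. Sci. USA \textbf{120}, e2303231120 (2023).
\bibitem{Karczmarek} J. Karczmarek, J. Wright, P. Corkum, and M. Ivanov, Phys. Rev. Lett. \textbf{82}, 3420 (1999).
\bibitem{Milner2} A. A. Milner and V. Milner, Phys. Rev. Lett. \textbf{131}, 166001 (2023).
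\bibitem{Melnikovsky26} L. A. Melnikovsky, arXiv:2605.05345 (2026).
\bibitem{Melnikovsky12} L. A. Melnikovsky, arXiv:1206.4592 (2012).
\bibitem{Voith} G. Voith, A. A. Milner, M. J. Desrochers, P. C. E. Stamp, and V. Milner, arXiv:2605.17835 (2026).
\bibitem{Bucksbaum} P. H. Bucksbaum \textit{et al.}, Phys. Rev. Lett. \textbf{56}, 2590 (1986).
\bibitem{Jauho} A. P. Jauho and K. Johnsen, Phys. Rev. Lett. \textbf{76}, 4576 (1996).
\bibitem{cfCFG} \textit{An optical centrifuge with zero rotational acceleration}, arXiv:2507.12689 (2025).
\bibitem{Wannier} G. H. Wannier, Phys. Rev. \textbf{117}, 432 (1960).
\bibitem{Costin} O. Costin, J. L. Lebowitz, C. Stucchio, and S. Tanveer, J. Math. Phys. \textbf{51}, 015211 (2010).
\bibitem{ReedSimon} M. Reed and B. Simon, \textit{Methods of Modern Mathematical Physics I} (Academic Press, 1980), Theorems VIII.20 and VIII.25.
\bibitem{Combes} J. M. Combes and L. Thomas, Commun. Math. Phys. \textbf{34}, 251 (1973).
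\bibitem{Fleischer} S. Fleischer, Y. Khodorkovsky, Y. Prior, and I. Sh. Averbukh, New J. Phys. \textbf{11}, 105039 (2009).
\bibitem{Kitano} K. Kitano, H. Hasegawa, and Y. Ohshima, Phys. Rev. Lett. \textbf{103}, 223002 (2009).
\end{thebibliography}

\end{document}
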